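\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\bx{\hfill $\Box$}
\def\cc{\mathcal{C}}
\def\one{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\begin{center}
{\LARGE The subtableaux of a large Young tableau,\\[4pt] from one recurrence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.3in}

\begin{abstract}
McKay, Morse and Wilf proved that a uniformly random standard Young tableau
of $n$ cells extends a fixed tableau of shape $\lambda\vdash k$ with
probability tending to $f^\lambda/k!$. We prove this from the definitions,
in little more than a page. The idea is that \textit{the number of
extensions, its claimed approximation, and a bound for the error all obey
the same recurrence}. The coefficients of the recurrence are nonnegative, so
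the bound has to be checked only before any cells have been added.

The same comparison shows that the error is at most $k^3/(6n^{3/2})$ for all
$k\le n$.
\end{abstract}

\section{Main results}
\label{sec:result}

We give a short proof of the following theorem of McKay, Morse and Wilf
\cite{mmw}. All tableaux are standard. A tableau \textit{contains} a tableau
$T$ of $k$ cells if its entries $1,\dots,k$ form $T$. We write $f^\lambda$
for the number of tableaux of shape $\lambda$, and $t_n$ for the number of
tableaux of $n$ cells, with $f^\emptyset=t_0=1$.

\begin{theorem}
\label{th:basic}
If $T$ is a tableau of shape $\lambda\vdash k$, and $N(n;T)$ of the tableaux
of $n$ cells contain $T$, then
\[
\lim_{n\to\infty}\frac{N(n;T)}{t_n}=\frac{f^\lambda}{k!}.
\]
\end{theorem}

As in \cite{mmw}, one can pass from a single tableau to several.

\begin{corollary}
\label{cor:list}
Let $\cc$ be a finite set of tableaux, no one of which contains another. The
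probability that a random tableau of $n$ cells contains a member of $\cc$
tends to $\sum_{T\in\cc}f^{\lambda(T)}/|T|!$, where $T$ has shape
$\lambda(T)$ and $|T|$ cells.
\end{corollary}

Several proofs of Theorem \ref{th:basic} are known. The original one
transfers the question to involutions by the Robinson--Schensted
correspondence, shows that involutions are quasirandom, and appeals to the
asymptotic formula for $t_n$. Jaggard \cite{ja} replaced the middle step by
an exact count. Stanley \cite[Theorem 2.1]{st2} used symmetric functions and
characters to expand $N(n;T)$ in terms of $t_n,t_{n-1},\dots,t_{n-k}$. The
shortest earlier proof that we know is Kim's \cite[Section 3]{ki}. It starts
from the formula
\begin{equation}
\label{eq:ss}
N(m+k;T)=\sum_{j=0}^k\binom mj t_{m-j}\sum_{\mu\vdash k-j}f^{\lambda/\mu}
\end{equation}
of Sagan and Stanley \cite{ss}, \cite[Theorem 2.2]{st2}, in which
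$f^{\lambda/\mu}$ counts skew tableaux, and finds the limit of each term
from the asymptotics of $t_n$. Degans \cite[Remark 10]{de} notes that
(\ref{eq:ss}) in turn follows quickly from the up and down operators of
differential posets.

Our proof uses those operators too; they are due to Stanley \cite{st1} and
Fomin \cite{fo}. We take from them only a recurrence, Lemma \ref{lem:rec}.
That recurrence is equivalent to (\ref{eq:ss}), and we claim no novelty for
it. The step that we believe to be new is to compare its solutions instead
of solving it. This has three advantages.
\begin{enumerate}
\item No exact formula for $N(n;T)$ has to be derived or estimated. The
constant $f^\lambda/k!$ appears because $f^\lambda t_n/k!$ satisfies the
recurrence exactly.
\item No asymptotics of $t_n$ are needed, not even $t_{n-1}/t_n\to0$. The
only estimate is $t_n\ge(n-1)t_{n-2}$, which is read off from the recurrence.
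\item No result about tableaux is quoted. In particular we do not use the
Robinson--Schensted correspondence, the fact that $t_n$ counts involutions,
or the identity $\sum_{\lambda\vdash k}(f^\lambda)^2=k!$.
\end{enumerate}

Sections \ref{sec:proof} and \ref{sec:commute} contain the whole proof.
Section \ref{sec:app} gives two applications, and in section \ref{sec:rate}
we make the error bound explicit and uniform in $k$.

\section{Proof of Theorem \ref{th:basic}}
\label{sec:proof}

Write $\mu\lessdot\lambda$ if the shape $\mu$ is the shape $\lambda$ with one
cell removed. Let $a_m(\lambda)$ be the number of ways to add $m$ cells to
$\lambda$, one at a time, so that the result is a shape at every stage. A
tableau records the order in which its cells were added, so
\[
N(n;T)=a_{n-k}(\lambda),\qquad t_n=a_n(\emptyset),\qquad
f^\lambda=\sum_{\mu\lessdot\lambda}f^\mu\quad(\lambda\ne\emptyset).
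\]
Call an array of real numbers $x_m(\lambda)$ a \textit{solution} if, for all
shapes $\lambda$ and all $m\ge0$,
\begin{equation}
\label{eq:rec}
x_{m+1}(\lambda)=x_m(\lambda)+m\,x_{m-1}(\lambda)
+\sum_{\mu\lessdot\lambda}x_m(\mu).
\end{equation}
Here and below, a term with coefficient $0$ is omitted. Linear combinations
of solutions are solutions, and we have the following comparison principle.

\begin{proposition}
\label{pr:pos}
If $x$ is a solution and $x_0(\mu)\ge0$ for all $\mu\subseteq\lambda$, then
$x_m(\mu)\ge0$ for all $\mu\subseteq\lambda$ and all $m$.
\end{proposition}
This is immediate by induction on $m$, since the right side of
(\ref{eq:rec}) has nonnegative coefficients and involves only subshapes. \bx

\begin{lemma}
\label{lem:rec}
The array $a_m(\lambda)$ is a solution.
\end{lemma}
We postpone the few lines of proof to section \ref{sec:commute}. For
$\lambda=\emptyset$ the lemma says that
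\begin{equation}
\label{eq:t}
t_{m+1}=t_m+m\,t_{m-1},
\end{equation}
and this gives us more solutions.

\begin{lemma}
\label{lem:u}
For each $j\ge0$ the array
\[
u^{(j)}_m(\lambda)=
\begin{cases}
f^\lambda\,t_{m+r}/r!,&\text{if } r=|\lambda|-j\ge0,\\
0,&\text{if } |\lambda|<j,
\end{cases}
\]
is a solution.
\end{lemma}

\noindent{\bf Proof.}\,
If $|\lambda|<j$, all terms of (\ref{eq:rec}) vanish. Otherwise the sum over
$\mu$ equals $r\,f^\lambda t_{m+r-1}/r!$. Indeed, it is $0$ when $r=0$, and
when $r>0$ we use $\sum_{\mu\lessdot\lambda}f^\mu=f^\lambda$. After division
by $f^\lambda/r!$, equation (\ref{eq:rec}) therefore reads
\[
t_{m+r+1}=t_{m+r}+m\,t_{m+r-1}+r\,t_{m+r-1},
\]
which is an instance of (\ref{eq:t}). \bx

\bigskip

Now fix $T$, of shape $\lambda\vdash k$. We may assume that $k\ge2$, since
otherwise $N(n;T)=t_n$ for $n\ge1$. The difference
\[
a_0(\mu)-u^{(0)}_0(\mu)=1-\frac{f^\mu\,t_{|\mu|}}{|\mu|!}
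\]
is zero when $|\mu|\le1$, while $u^{(2)}_0(\mu)$ is positive when
$|\mu|\ge2$. As $\lambda$ has finitely many subshapes, there is a constant
$C\ge0$ such that
\[
\bigl|a_m(\mu)-u^{(0)}_m(\mu)\bigr|\le C\,u^{(2)}_m(\mu)
\qquad(\mu\subseteq\lambda)
\]
holds for $m=0$. By Proposition \ref{pr:pos}, applied to the two solutions
$Cu^{(2)}\pm(a-u^{(0)})$, it holds for every $m$. Take $\mu=\lambda$ and
$m=n-k$, and divide by $t_n$. Since (\ref{eq:t}) gives
$t_n\ge(n-1)t_{n-2}$, we obtain
\[
\left|\frac{N(n;T)}{t_n}-\frac{f^\lambda}{k!}\right|
\le\frac{Cf^\lambda}{(k-2)!}\cdot\frac{t_{n-2}}{t_n}
\le\frac{Cf^\lambda}{(k-2)!}\cdot\frac1{n-1},
\]
and Theorem \ref{th:basic} follows. \bx

\bigskip

For Corollary \ref{cor:list}, note that no tableau contains two members of
$\cc$, so the probabilities add.

\section{Adding and removing cells almost commute}
\label{sec:commute}

It remains to prove Lemma \ref{lem:rec}, which we do by the standard
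operator calculation of \cite{st1}. For a function $g$ on shapes, put
\[
(Ag)(\lambda)=\sum_{\nu\gtrdot\lambda}g(\nu),\qquad
(Rg)(\lambda)=\sum_{\mu\lessdot\lambda}g(\mu).
\]
Then $a_m=A^m\one$, where $\one$ is the constant function $1$. We claim that
\begin{equation}
\label{eq:comm}
A\one=\one+R\one,\qquad AR=RA+I.
\end{equation}

Suppose that $\lambda\vdash k$ has $d$ distinct row lengths. A cell can be
removed in $d$ ways, from the last row of each length. A cell can be added
in $d+1$ ways, to the first row of each length or in a new row. This is the
first identity.

For the second, compare the coefficients of $g(\kappa)$ in $(ARg)(\lambda)$
and $(RAg)(\lambda)$, where $\kappa\vdash k$. They count the ways to go from
$\lambda$ to $\kappa$ by adding a cell and then removing one, and by
removing a cell and then adding one, respectively. If $\kappa=\lambda$ they
are $d+1$ and $d$. If $\kappa\ne\lambda$, the intermediate shapes must be
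$\lambda\cup\kappa$ and $\lambda\cap\kappa$, so both coefficients are $1$
when $|\lambda\setminus\kappa|=1$, and both are $0$ otherwise. This proves
(\ref{eq:comm}).

By induction the second identity gives $A^mR=RA^m+mA^{m-1}$. Hence
\[
a_{m+1}=A^m(\one+R\one)=a_m+m\,a_{m-1}+Ra_m,
\]
which is (\ref{eq:rec}). \bx

\section{Applications}
\label{sec:app}

\subsection{The entry in a given cell}
Fix a cell $c$, and let $\cc$ consist of the tableaux of $k$ cells that have
$k$ in $c$. If $c$ is a removable cell of $\lambda\vdash k$, then
$f^{\lambda-c}$ of them have shape $\lambda$. By Corollary \ref{cor:list},
the probability that a random tableau of $n$ cells has $k$ in $c$ tends to
\[
\frac1{k!}\sum_\lambda f^\lambda f^{\lambda-c},
\]
summed over those $\lambda$. This formula is derived in the same way in
\cite{mmw}, where it is credited to Regev.

\subsection{Other graded posets}
Shapes entered the proof only through (\ref{eq:comm}), and these identities
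hold in every $1$-differential poset \cite{st1}, for example in the
Young--Fibonacci lattice. So Theorem \ref{th:basic} holds in all such posets,
with the same proof. One reads ``element'' for ``shape,'' and ``saturated
chain starting at the least element'' for ``tableau.''

\section{An explicit bound for the error}
\label{sec:rate}

For fixed $T$, Stanley's expansion \cite{st2} shows that the error in
Theorem \ref{th:basic} is $O(n^{-3/2})$. If we compare with $u^{(3)}$ in
place of $u^{(2)}$, we get a bound of this order that allows $k$ to grow
with $n$.

\begin{lemma}
\label{lem:low}
If $T$ has shape $\lambda\vdash k$ and $3\le k\le n$, then
\begin{equation}
\label{eq:low}
N(n;T)\ge\frac{f^\lambda}{k!}\left(t_n-\binom k3t_{n-3}\right).
\end{equation}
\end{lemma}

\noindent{\bf Proof.}\,
The right side is $w_{n-k}(\lambda)$, where $w=u^{(0)}-\frac16u^{(3)}$. By
Proposition \ref{pr:pos}, applied to $a-w$, it is enough to show that
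$w_0\le1$ on all shapes. On shapes of at most two cells $w_0=1$. For
$\lambda\vdash k\ge3$ we have $w_0(\lambda)=f^\lambda s_k/k!$, where
$s_k=t_k-\binom k3t_{k-3}$, and
\[
s_3=3,\quad s_4=6,\quad s_5=6,\quad s_6=-4,\quad s_7=-118.
\]
The largest values of $f^\lambda$ for $k=3,4,5$ are $2,3,6$, which settles
these cases. Finally, $s_k\le0$ for all $k\ge6$ by induction. For if
$k\ge7$ and $s_k,s_{k-1}\le0$, then (\ref{eq:t}) gives
\[
t_{k+1}\le\binom k3t_{k-3}+k\binom{k-1}3t_{k-4}
=\binom k3t_{k-2}\le\binom{k+1}3t_{k-2}.
\]
\bx

\begin{theorem}
\label{th:rate}
For all $k\le n$ and every set $\cc$ of tableaux of $k$ cells,
\[
\left|\sum_{T\in\cc}\frac{N(n;T)}{t_n}
-\sum_{T\in\cc}\frac{f^{\lambda(T)}}{k!}\right|\le\frac{k^3}{6n^{3/2}}
\qquad(n\ge1).
\]
\end{theorem}

\noindent{\bf Proof.}\,
For $k\le2$ the left side is $0$, because $a-u^{(0)}$ vanishes at $m=0$, and
hence for all $m$, on shapes of at most two cells. Let $k\ge3$, and call the
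two sums $p(\cc)$ and $q(\cc)$. Then $p$ is a probability distribution on
the tableaux of $k$ cells, and so is its limit $q$. By Lemma \ref{lem:low},
\[
q(\cc)-p(\cc)\le\varepsilon,\qquad\text{where }
\varepsilon=\binom k3\frac{t_{n-3}}{t_n}.
\]
The same inequality for the complement of $\cc$ gives
$|p(\cc)-q(\cc)|\le\varepsilon$.

The ratios $\rho_n=t_n/t_{n-1}$ satisfy $\sqrt n\le\rho_n\le1+\sqrt n$
\cite{chm}. Indeed $\rho_1=1$, and by induction $\rho_{n+1}=1+n/\rho_n$ lies
between $1+n/(1+\sqrt{n+1})=\sqrt{n+1}$ and $1+\sqrt n$. Since
$1-i/k\le\sqrt{1-i/n}$ for $i=0,1,2$, it follows that
\[
\varepsilon\le\frac16\prod_{i=0}^2\frac{k-i}{\sqrt{n-i}}
\le\frac{k^3}{6n^{3/2}}.
\]
\bx

\smallskip

The exponent $3/2$ cannot be improved. We have $w_0=1$ on every subshape of
$(2,1)$, so equality holds in (\ref{eq:low}) when $T$ has that shape. This
recovers the formula $N(n;T)=(t_n-t_{n-3})/3$ of \cite{st2}, and the error
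in Theorem \ref{th:basic} is then asymptotic to $\frac13n^{-3/2}$ in
absolute value.

\end{document}
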